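# Star-based separators from winding numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Berg, Jansen and Lamme proved that the intersection graph of $n$ $c$-colored pseudo-segments has a balanced separator consisting of $O(\sqrt n)$ stars. We give a one-page proof that uses only winding numbers and breadth-first search. It needs neither the coloring nor the pseudo-segment condition: $\sqrt{8n}$ stars suffice for every string graph, which answers their open question. We also prove the other two assertions of their theorem, namely tightness and an $O(n\log n)$-time construction for $c$-oriented segments.

## 1. Introduction

Throughout, $G=(V,E)$ has $n$ vertices, with nonnegative weights of total at most $1$. For $X\subseteq V$, the set $N[X]$ consists of $X$ and all its neighbors.

A *star-based separator* is a family of disjoint stars in $G$ such that the remaining vertices split into two sets $A,B$, each of weight at most $2/3$, with no edge between them. The stars need not be induced and may be single vertices. The *size* of the separator is the number of stars. Our separators will have vertex set $N[X]$ for some $X$. Assigning each vertex of $N[X]\setminus X$ to one neighbor in $X$ partitions this set into $|X|$ stars.

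A family of arcs in the plane is a set of *pseudo-segments* if any two are disjoint or meet in a single point, where they cross. It is *$c$-colored* if it splits into $c$ classes of pairwise disjoint arcs. A set of line segments is *$c$-oriented* if it uses at most $c$ directions. A *string graph* is the intersection graph of an arbitrary finite family of curves in the plane.

The main theorem of [2] is the following.

**Theorem A (de Berg, Jansen and Lamme).** *Fix $c$.*

1. *The intersection graph of a weighted $c$-colored set of $n$ pseudo-segments has a star-based separator of size $O(\sqrt n)$.*
2. *This bound is tight, even for axis-parallel segments.*
3. *For $c$-oriented segments, such a separator and the parts $A,B$ can be computed in $O(n\log n)$ time.*

### Previous work

The proof in [2] cuts the arcs into fragments, one color at a time, and keeps one fragment from each class of a topological equivalence relation. It counts the kept fragments with an edge bound for thin multigraphs and applies the planar separator theorem to their contact graph. A case analysis then transfers the separator back. The resulting size is $O(2^c\sqrt n)$. I know of no other proof of Theorem A.

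For general string graphs, [2] obtains $O(n^{2/3}\log^{2/3}n)$ stars. It asks whether $O(\sqrt n)$ suffice, if only for $c$-colored strings or for arbitrary segments. The $O(\sqrt{|E|})$ vertex separator of Davies, Rzążewski, Spalding-Jamieson and Walczak [3] improves the bound to $O(n^{2/3})$. The best previous bound is $O(\sqrt{n\log n})$, by Filtser, Karol, Le and Lehner [4]. Their result holds for every class excluding an induced minor, and they list $O(\sqrt n)$ as open even for string graphs.

### What is new

**Theorem 1.** *Every weighted string graph on $n$ vertices has a star-based separator of size at most $\sqrt{8n}$.*

**Theorem 2.** *For $n$ weighted $c$-oriented segments, which may touch or overlap, a star-based separator of size $O(c\sqrt n)$ and its parts $A,B$ can be computed in $O(c^2n\log n)$ time.*

Theorem 1 (Section 2) contains part 1 of Theorem A and answers the question of [2]. Its proof uses no fragments, no induction on colors and no earlier separator theorem. Section 3 proves part 2 with the usual grid example.

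Theorem 2 (Section 4) gives part 3 by a separate short construction. Like the algorithm of [2], it uses plane sweeps and the linear-time planar separator algorithm. It handles degenerate inputs directly, whereas [2] reduces them to a further theorem about polygons.

### Sources of the ideas

The plan of combining breadth-first levels with two root paths is that of Lipton and Tarjan [8], and we select levels by residue class as in Baker [1]. Their fundamental-cycle argument needs root paths that form a plane tree, but chains of strings can cross. The new step, Lemma 3, shows that the crossings do not matter. It uses the classical device of joining every vertex to a base point and summing over a triangulation, as in Gromov's filling arguments [5]. For unit disk graphs, a separator made of the neighborhoods of two shortest paths and two further vertices was found by Harb, Huang and Zheng [6].

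Section 4 keeps two ideas from [2]: treating the directions one at a time, and reducing to a planar graph of linear size.

## 2. Proof of Theorem 1

We represent the vertices of $G$ by nonempty connected subgraphs of a simple planar graph $H$, and call these subgraphs *strings*. Two strings are adjacent in $G$ exactly when they share a vertex of $H$. For pseudo-segments, take $H$ to be the arrangement, whose vertices are the endpoints and crossings. It is a standard fact that every string graph has such a representation [7].

Delete the vertices of $H$ that lie on no string. If necessary, lengthen one string by a pendant path so that $H$ has at least three vertices. Then add edges, belonging to no string, until $H$ is a plane triangulation. Now every face, including the outer one, is bounded by a triangle, and $G$ is unchanged.

We use three basic properties of the winding number of a closed walk in $H$ around a point not on the walk:

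- It is constant on any connected set that the walk avoids.
- It is a sum of contributions from the directed edges of the walk, and opposite edges cancel.
- For a cycle, it is $0$ outside and $\pm1$ inside.

Call $K\subseteq V$ *heavy* if $G[K]$ is connected and $K$ has weight more than $2/3$. **Any three heavy sets have a common element**, since each misses less than a third of the total weight.

**Lemma 3.** *Let $G$ be a connected weighted string graph and let $r\in V$. For each $v\in V$, let $P_v$ be the vertex set of a path from $r$ to $v$ in $G$. Then there are $a,b\in V$ such that $N[P_a\cup P_b]$ meets every heavy set.*

*Proof.* Fix a vertex $o$ of $H$ on the string $r$. For each vertex $x$ of $H$, choose a string $v(x)$ containing $x$. The strings of $P_{v(x)}$ have a connected union, so we can choose a path $Q_x$ from $o$ to $x$ inside that union. For a directed edge $xy$ of $H$, let $\gamma_{xy}$ be the closed walk that follows $Q_x$, then $xy$, then $Q_y$ backwards.

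Suppose the lemma is false. Then for each edge $xy$ we can choose a heavy set $K_{xy}=K_{yx}$ disjoint from $N[P_{v(x)}\cup P_{v(y)}]$. Every vertex of $\gamma_{xy}$ lies on a string of $P_{v(x)}\cup P_{v(y)}$. Hence the union of the strings in $K_{xy}$ is a connected subgraph of $H$ disjoint from $\gamma_{xy}$. Let $\lambda(xy)$ be the winding number of $\gamma_{xy}$ around this subgraph. Then
$$\lambda(yx)=-\lambda(xy).\tag{1}$$

Consider a face with boundary triangle $xyz$, directed so that the face is on its left. Take a string in $K_{xy}\cap K_{yz}\cap K_{zx}$ and a vertex $p$ on that string. The point $p$ lies on none of $\gamma_{xy},\gamma_{yz},\gamma_{zx}$. Together, these three walks traverse each of $Q_x,Q_y,Q_z$ once in each direction. So $\lambda(xy)+\lambda(yz)+\lambda(zx)$ is the winding number of the triangle $xyz$ around $p$. As $p$ is a vertex of $H$, it does not lie in the face. Therefore
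$$\lambda(xy)+\lambda(yz)+\lambda(zx)=\begin{cases}0&\text{for a bounded face,}\\ \pm1&\text{for the outer face.}\end{cases}\tag{2}$$

Sum (2) over all faces. Every edge occurs once in each direction, so by (1) the left sides sum to $0$. The right sides sum to $\pm1$, a contradiction. ∎

*Proof of Theorem 1.* We first find a set $X$ of at most $\sqrt{8n}$ vertices such that $N[X]$ meets every heavy set. Heavy sets intersect pairwise, so they all lie in one component of $G$. We may therefore assume that $G$ is connected.

Fix a root $r$. The *level* of a vertex is its distance from $r$. Apply Lemma 3 with shortest paths $P_v$ to obtain $a$ and $b$.

Let $k=\lceil\sqrt{n/2}\,\rceil$. Partition $V$ into $k$ classes by level modulo $k$, and let $Y$ be a smallest class, so $|Y|\le n/k$. If $Y$ meets every heavy set, take $X=Y$. Otherwise $G-Y$ has a heavy component $K$, and we take
$$X=Y\cup\big(K\cap(P_a\cup P_b)\big).$$

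The levels of adjacent vertices differ by at most one, so $K$ meets at most $k-1$ levels. Each of $P_a,P_b$ has at most one vertex per level. Thus
$$|X|\le n/k+2(k-1)\le\sqrt{8n}.$$

Let $K'$ be any heavy set that avoids $Y$. It is connected and meets $K$, so $K'\subseteq K$. By Lemma 3, some $u\in P_a\cup P_b$ lies in $N[K']\subseteq K\cup Y$. Then $u\in X$, so $N[X]$ meets $K'$, as required.

Every component of $G-N[X]$ now has weight at most $2/3$. Add these components to $A$ in order of decreasing weight, until $A$ has weight at least $1/3$ or no component remains. Put the rest in $B$, which then has weight at most $2/3$. Either $A$ is a single component, or every component weighs less than $1/3$. In both cases $A$ has weight at most $2/3$. ∎

By trying all pairs $a,b$, one can find this separator in polynomial time from the abstract graph $G$. No drawing is needed.

## 3. Tightness

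As in [2], we use the $k\times k$ grid, with $n=k^2$ and all weights $1/n$.

Represent the grid vertex $(i,j)$ by a segment of length $3$ centered at $(i+j,\,i-j)$. Make it horizontal if $i+j$ is even, and vertical otherwise. Shift each segment perpendicularly to itself, using distinct amounts in $(0,1/2)$.

Parallel segments are now disjoint. A horizontal and a vertical segment meet exactly when their original centers differ by $(\pm1,\pm1)$, and then they cross. This happens exactly when the two grid vertices are adjacent. So the grid is the intersection graph of a $2$-colored set of axis-parallel segments.

If fewer than $k/3$ vertices are deleted, then more than $2k/3$ rows and at least one column remain intact. Together they form a connected set of weight more than $2/3$. A star in the grid has at most five vertices, so every star-based separator has size at least $\sqrt n/15$. ∎

## 4. Proof of Theorem 2

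Let $V$ be a set of $n$ $c$-oriented segments. We work in the usual real RAM model. The *cells* of a subdivision are its closed faces.

**Lemma 4.** *In $O(c^2n\log n)$ time one can subdivide the plane into $O(n)$ convex cells, and assign to each cell at most $2c+6$ segments of $V$, called its guards, so that every segment of $V$ that meets a cell also meets one of its guards.*

*Proof.* After a small shear, found by sorting, distinct endpoints have distinct $x$-coordinates. In particular, no segment is vertical. We build *walls*, which are open intervals of lines, in rounds $0,1,\dots,c$.

- **Round 0.** From each endpoint $p$, shoot up and down until meeting a segment that does not contain $p$. The resulting open vertical interval, possibly unbounded, is the *post* of $p$. Its finite ends are its *tips*.
- **Round $i\ge1$.** Consider each tip $q$ that lies on a segment $s$ of direction $i$ and on no wall from an earlier round. From $q$, shoot both ways along $s$ until meeting a wall from an earlier round. The resulting open interval is a *beam*.

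The endpoints of $s$ lie on posts, so the closure of the beam is contained in $s$. Earlier walls have other directions and so cut the line of $s$ in finitely many points. Hence two beams from the same round are equal or disjoint, and we discard duplicates.

*The cells.* There are at most $2n$ posts and $4n$ beams, and they are pairwise disjoint. They therefore form a subdivision of complexity $O(n)$.

Every end of a wall lies on another wall. For beams this holds by construction, and for posts it holds because every tip has been covered by the end of round $c$. As walls are open and disjoint, that other wall passes straight through the point, in a different direction. This has two consequences:

- No cell has a reflex angle, so every cell is convex.
- Each side of a cell lies in the closure of a single wall. Indeed, if a wall running along the side ended in the interior of the side, the wall through that end would enter the cell.

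A convex cell has at most two sides in each direction. So its boundary is covered by the closures of at most two posts and $2c$ beams.

*The guards.* For each of these beams, take a segment containing it. For each of these posts, say the post of $p$, take one segment through $p$ and one through each tip. These are the only points at which segments meet the closure of the post.

This gives at most $2c+6$ guards, and every segment meeting the boundary of the cell meets a guard. A segment that meets the cell must meet its boundary, because the endpoints of the segment lie on walls.

*Running time.* We need one standard operation: given $O(n)$ parallel intervals and $O(n)$ rays in one other direction, find the first interval hit by each ray. After an affine map, the intervals are horizontal and the rays are vertical. Sweep a vertical line, keeping the intervals that meet it in a balanced search tree ordered by height. Each ray is a successor or predecessor search, which also tells whether its origin lies on an interval. This takes $O(n\log n)$ time.

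A constant number of sweeps for each pair of directions finds all walls, their guards, and the wall containing each end of a wall. Sorting these ends along each wall gives the subdivision. ∎

We now use the planar separator theorem.

> **Theorem (Lipton and Tarjan [8]).** Let $D$ be a planar graph on $m$ vertices, with nonnegative vertex weights of total at most $1$. In $O(m)$ time one can partition its vertices into $A',B',Z$ so that $|Z|\le\sqrt{8m}$, each of $A',B'$ has weight at most $2/3$, and no edge joins $A'$ to $B'$.

*Proof of Theorem 2.* Let $D$ be the planar graph on the cells of Lemma 4 in which two cells are adjacent if they share an edge. The cells containing any one point induce a connected subgraph of $D$. Hence so do the cells meeting any one segment.

Give the weight of each segment to one cell containing its left endpoint, called its *home*. Homes are found by searching along the posts. Apply the Lipton–Tarjan theorem to $D$, and let $X$ consist of the guards of the cells in $Z$. Then $|X|=O(c\sqrt n)$.

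A segment outside $N[X]$ meets no cell of $Z$. So the cells it meets, including its home, lie all in $A'$ or all in $B'$. Put the segment in $A$ or $B$ accordingly. Each part has weight at most $2/3$. Two intersecting segments meet a common cell, so no edge joins $A$ to $B$.

It remains to find, for each segment $s$, a member of $X$ that meets it, if there is one. For members of $X$ not parallel to $s$, shoot along $s$ from one endpoint, using the sweeps above.

For parallel members, group the segments by supporting line and scan each line in sorted order. Among the members of $X$ on that line that start no later than $s$ ends, it suffices to test the one that ends last.

This determines the stars, and the homes then determine $A$ and $B$. The total time is $O(c^2n\log n)$. ∎

All three parts of Theorem A are now proved.

## 5. Two consequences

The distance oracles and the polygon theorem of [2] also follow. The oracle below uses the standard recursion, as in [2]. It extends the bounds that [2] proves for $c$-colored pseudo-segments to all string graphs.

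**Corollary 5.** *Every string graph on $n$ vertices has a hop-distance oracle with additive error at most $2$, storage $O(n^{3/2})$ and query time $O(\sqrt n)$.*

*Proof.* Take $X,A,B$ from the proof of Theorem 1, with uniform weights. Store $d(v,x)$ for all $v\in V$ and $x\in X$, and recurse on $G[A]$ and $G[B]$. For a query $s,t$, the candidates are $d(s,x)+d(x,t)$ for $x\in X$, together with the recursive answer if $s$ and $t$ lie in the same part. Return the least candidate, or $\infty$ if there is none.

Every finite candidate is the length of an $s$–$t$ walk. A shortest $s$–$t$ path either meets $N[X]$, which gives a candidate at most $d(s,t)+2$, or lies within one part, where induction applies. The subproblems at depth $j$ are disjoint and have size at most $(2/3)^jn$. Summing geometric series gives both bounds. ∎

**Corollary 6.** *Theorem 2 also holds for $n$ polygons of constant complexity, possibly with holes, whose edges are $c$-oriented.*

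*Proof.* Apply Lemma 4 to the edges, and replace each guard by its polygon. A polygon that meets a cell either has an edge meeting the cell or contains the cell. In the second case the cell is bounded, so it has a side on a beam, and that side lies in a guard. In both cases the polygon meets a guard.

The proof of Theorem 2 now applies, except that to form the stars we must also detect when one polygon contains a vertex of another. We do this by a sweep, as in [2]. Cut the polygons into trapezoids with vertical sides, and group the trapezoids by the slopes of their bottom and top. Within a group there are fixed linear forms $\alpha,\beta$ such that a trapezoid $\Delta$ meeting the vertical line through $p$ contains $p$ exactly when $\alpha_\Delta\le\alpha(p)$ and $\beta(p)\le\beta_\Delta$. Here $\alpha_\Delta$ and $\beta_\Delta$ are the values of these forms on the bottom and top of $\Delta$.

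Keep the trapezoids meeting the sweep line in a balanced tree ordered by $\alpha_\Delta$, with subtree maxima of $\beta_\Delta$. This finds a trapezoid containing $p$, if there is one, in $O(\log n)$ time. Sweep once with the trapezoids of $X$ and the vertices of the other polygons. Then sweep with the roles exchanged, deleting each trapezoid found and repeating the query. Each of the at most $c^2$ groups takes $O(n\log n)$ time. ∎
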